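\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Sk}{\mathbb S}
\newcommand{\Ov}{\mathcal O}
\newcommand{\ser}[2]{#1\langle\!\langle #2\rangle\!\rangle}
\newcommand{\pol}[2]{#1\langle #2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Mat}{\operatorname{M}}

\begin{document}

\title[Nested Counters and One-Sided Recursion]{Deciding Equivalence for
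Nested Counters and One-Sided Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted context-free grammars are finite coalgebras whose behaviours are the
algebraic power series in noncommuting variables. It is a long-standing open
problem whether their behavioural equivalence, known as multiplicity
equivalence, is decidable. We prove that it is decidable over the rationals for
\emph{stratified} grammars. These arise by nesting, to any depth, one-counter
recursion and linear recursion whose context on one side is terminal. Their
behaviours include those of all finite-turn grammars and are closed under sum,
product, Kleene star and substitution into real-time one-counter automata. In
particular, language equivalence of unambiguous stratified grammars is
decidable. The proof rests on a criterion, valid for arbitrary grammars, under
which an identity has a finite witness in the first-order theory of valued skew
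fields.
\end{abstract}

\maketitle

\section{Introduction}

Two states of a coalgebra are equivalent when they have the same image in the
final coalgebra. For finite systems one would like every such equivalence to
have a finite witness. If witnesses exist and can be checked, then equivalence
is decidable: one searches in parallel for a witness and for a distinguishing
word. For weighted automata over the proper semirings of \'Esik and
Maletti~\cite{EM}, chains of simulations serve as witnesses.
Milius~\cite{Mil} extended properness to functors on algebraic categories. He
showed that it holds precisely when the colimit of the coalgebras with free
finitely generated carrier embeds into the final coalgebra.

Weighted context-free grammars are also coalgebras with a free finitely
generated carrier~\cite{WBR}. Their behaviours, the algebraic power series,
form a locally finite fixed point~\cite{MPW}, and they are among the examples
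that~\cite{Mil} places outside the scope of the rational fixed point. No
general notion of finite witness is known for them. Indeed, their equivalence
problem is the \emph{multiplicity equivalence problem}, whose decidability has
been open for decades~\cite{BCNSW}. It contains language equivalence of
unambiguous grammars, and it is interreducible with language equivalence of
probabilistic pushdown automata~\cite{FJKW}. Decidable cases include
deterministic finite-turn automata~\cite{Val} and all deterministic pushdown
automata~\cite{Sen}, linear grammars with a marked centre~\cite{HK}, visibly
pushdown automata~\cite{FJKW}, bounded languages~\cite{BCNSW}, and one-counter
automata whose counter behaves deterministically~\cite{MPSS};
see also~\cite{Raz,Kui}.

In this paper we prove decidability for a class that is defined by closure
operations, with no assumption of determinism or boundedness. Suppose that
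equality is decidable in an algebra $C$ of series that is closed under
derivatives and inverses. We show that equality remains decidable after
adjoining the solution of a matrix equation of either of the forms
\begin{equation}\label{eq:steps}
  Y=A_0+A_1Y+\dots+A_mY^m,
  \qquad\qquad
  x=\sum_{a}a\,(c_a+xQ_a),
\end{equation}
or of their mirror images, and closing under inverses again. Here $a$ ranges
over the letters, while the matrices $A_i$, $c_a$, $Q_a$ have \emph{arbitrary}
entries in $C$, subject only to the $A_i$ having no constant term. The first
equation describes a counter, and the second a linear recursion with terminals
on its left. The two steps can be repeated in any order. This yields our main
result: multiplicity equivalence of stratified grammars is decidable
(Theorem~\ref{thm:main}). To our knowledge, this was not known even for Kleene
stars of linear grammars, or for one-counter series substituted into a
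one-counter automaton.

If generic $d\times d$ matrices are substituted for the letters, zeroness
becomes a decidable problem about commuting variables. As
Makarov~\cite{Mak} explains, this does not settle the question, because matrix
rings satisfy polynomial identities. We therefore perturb the generic matrices
by noncommuting variables and measure the order of vanishing. A non-zero series
that vanishes on the generic matrices has a derivative, of computable depth,
that vanishes to a strictly smaller order (Lemma~\ref{lem:descent}). Hence a
true identity has a finite proof as soon as the orders of its derivatives cannot
descend forever in any valued skew field (Theorem~\ref{thm:crit}). This holds
for all grammars. The remaining work is to exclude infinite descent for the
equations~\eqref{eq:steps}.

Several ingredients are borrowed. Harju and Karhum\"aki~\cite{HK} brought
linear algebra over skew fields to equivalence problems, and
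S\'enizergues~\cite{Sen} obtained decidability from the completeness of a
formal system. Lemmas~\ref{lem:free} and~\ref{lem:inertia} are forms of Cohn's
inverse weak algorithm and inertia theorem~\cite[Section~2.9]{Cohn06}.
Lemma~\ref{lem:descent} uses the noncommutative difference
operator~\cite{KV} and the classical counting proof of the Ore condition.
Lemma~\ref{lem:lattice} is a valued form of Sch\"utzenberger's reduction of
weighted automata. We do not settle the problem for all grammars;
Section~\ref{sec:con} describes the first case that remains open.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
The criterion is proved in Section~\ref{sec:crit}, and
Section~\ref{sec:rec} supplies the facts about weighted automata over skew
fields that are needed to apply it. Stratified grammars and the main theorem
are the subject of Section~\ref{sec:main}. The proof of that theorem occupies
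Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For background on rational and algebraic series we refer
to~\cite{BR,SS}.

\subsection{Series and Derivatives}

Fix a finite non-empty alphabet $\Sigma$ and let $\F=\ser\Q\Sigma$. We write
$f(w)$ for the coefficient of the word $w$ in $f$, and $o(f)$ for the constant
term. The \emph{left} and \emph{right derivatives} are given by
$(\partial_af)(w)=f(aw)$ and $(\partial'_af)(w)=f(wa)$. We have
\begin{equation}\label{eq:product}
  f=o(f)+\sum_{a\in\Sigma}a\,\partial_af,
  \qquad
  \partial_a(fg)=(\partial_af)g+o(f)\,\partial_ag ,
\end{equation}
and $\partial_a(g^{-1})=-o(g)^{-1}(\partial_ag)g^{-1}$ if $o(g)\ne0$. For
$w=a_1\cdots a_n$ we put
$\partial_w=\partial_{a_1}\circ\dots\circ\partial_{a_n}$; note the order.
These operations act entrywise on matrices. Reversal of words is an
anti-automorphism of $\F$ that exchanges $\partial_a$ and $\partial'_a$, so
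every statement below has a \emph{mirror image}.

A \emph{Greibach system} is a finite set $X$ of variables together with
$o(x)\in\Q$ and $\partial_ax\in\pol\Q X$ for all $x\in X$ and $a\in\Sigma$.
Extend $o$ to a homomorphism on $\pol\Q X$, and $\partial_a$ by the product
rule in~\eqref{eq:product}. There is a unique algebra homomorphism
$\sem-\colon\pol\Q X\to\F$ that commutes with $o$ and the $\partial_a$. The
series $\sem h$ are called \emph{algebraic}. Their coefficients are computable,
so it is semi-decidable whether $\sem h\neq0$.

\begin{defi}
A subalgebra $C\subseteq\F$ is \emph{closed} if it contains $\Sigma$ and is
closed under all $\partial_a$ and $\partial'_a$ and under inverses of series
with non-zero constant term.

We say that $C$ is \emph{effective} if finitely many generators are given such
that every element of $C$ is denoted by a \emph{term}, built from the
generators and rational numbers by ring operations and such inverses. We also
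require the constant terms of the generators, and terms for their left and right
derivatives, to be given. An effective $C$ is \emph{decidable} if an algorithm
is given that tells whether a term denotes $0$.
\end{defi}

\begin{exa}\label{ex:rat}
The rational series form the least closed subalgebra. It is decidable by
Sch\"utzenberger's equivalence test for weighted automata.
\end{exa}

\begin{rem}
A closed subalgebra $C$ is a local ring. Thus a square matrix over $C$ with an
invertible constant term is invertible over $C$. If $C$ is effective, then each
term can be converted into a Greibach system. Take as variables the generators
and all subterms $g^{-1}$ of the given term and of the terms for the derivatives
of the generators.
\end{rem}

\begin{lem}\label{lem:free}
Let $C$ be closed. Every finite family in $\F$ has a subfamily that is left
linearly independent over $C$ and has the same left $C$-span.
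\end{lem}

\begin{proof}
Suppose $\sum_i c_if_i=0$ with $c_i\in C$ not all zero. Take a shortest $w$
such that $o(\partial_wc_i)\ne0$ for some $i$. The product rule gives
$\sum_i(\partial_wc_i)f_i=0$. One coefficient in this relation is a unit of
$C$, so the corresponding $f_i$ can be dropped. Now repeat.
\end{proof}

The \emph{inner rank} of a matrix $A$ over a ring is the least $r$ such that
$A=PP'$, where $P$ has $r$ columns.

\begin{lem}\label{lem:inertia}
Let $A$ be a matrix over $\F$ of inner rank $r$. Then $A=PP'$, where $P'$ has
$r$ rows, each a $\Q$-linear combination of derivatives $\partial_w$ of rows of
$A$. If some columns of $A$ have their entries in a closed subalgebra $C$ and
form a matrix of inner rank $r$, then $P$ has its entries in $C$.
\end{lem}

\begin{proof}
Call a $\Q$-subspace $W\subseteq\F^{1\times r}$ \emph{pure} if $p\in W$ and
$o(p)=0$ imply $\partial_ap\in W$ for all $a$. Suppose that the constant terms
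of $p_1,\dots,p_l\in W$ form a basis of $o(W)$. Then each $p\in W$ has the form
$\sum_ik_ip_i+\sum_aa\,p_a$ with $k_i\in\Q$ and $p_a\in W$. Iterating this, we
get $W\subseteq\sum_i\F p_i$.

Write $A=P_0P_0'$, where $P_0$ has $r$ columns, and let $W$ be the least pure
subspace containing the rows of $P_0$. If $o(p)=0$, then
$\partial_a(pP'_0)=(\partial_ap)P'_0$. Hence $pP'_0$ is a $\Q$-linear
combination of derivatives of rows of $A$ for every $p\in W$. Let $P'$ have the
rows $p_1P'_0,\dots,p_lP'_0$. Then $A=PP'$ for some $P$, and $l=r$ since $r$ is
minimal.

For the second claim let $A_1=PP'_1$ consist of the given columns. Then $P'_1$
has its entries in $C$. The space
$W'=\{c\in C^{r\times1}\mid Pc\text{ has entries in }C\}$ contains the columns
of $P'_1$. It is pure in the mirror sense, since
$\partial'_a(Pc)=P\partial'_ac$ if $o(c)=0$. So the inner rank of $P_1'$ is at
most $\dim o(W')$, whence $\dim o(W')=r$. Thus there is an invertible matrix
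$G$ over $C$ with columns in $W'$, and $P=(PG)G^{-1}$ has its entries in $C$.
\end{proof}

\subsection{Skew Fields and Generic Matrices}

For $d\ge1$ let $Z=(Z_a)_{a\in\Sigma}$ be a tuple of $d\times d$ matrices whose
entries are distinct commuting indeterminates. Every $f\in\F$ has a value
$f(Z)\in\Mat_d(\Q[[Z]])$. A square matrix $A$ over $\F$ is
\emph{$d$-regular} if $\det A(Z)\ne0$.

A \emph{valued skew field} is a skew field $\Sk$ with a map
$\nu\colon\Sk\to\Gamma\cup\{\infty\}$, where $\Gamma$ is an ordered abelian
group, such that $\nu(xy)=\nu(x)+\nu(y)$,
$\nu(x+y)\ge\min(\nu(x),\nu(y))$, and $\nu(x)=\infty$ iff $x=0$. We always
assume that $\Sk$ contains $\Q$ and that $\nu$ is $0$ on $\Q\setminus\{0\}$.
The \emph{valuation ring} is $\Ov=\{x\mid\nu(x)\ge0\}$. It satisfies
$x\Ov=\Ov x$ for all $x\in\Sk$, and its residue skew field has
characteristic~$0$. For a matrix, $\nu$ denotes the least valuation of an entry.

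We use the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item The ring $\F$ embeds into a skew field $\K$, its universal field of
fractions, such that the rank over $\K$ of every matrix over $\F$ is its inner
rank over $\F$ \cite[Section~2.9, Theorem~7.5.13 and Corollary~7.5.14]{Cohn06}.
\item A square matrix over $\F$ is invertible over $\K$ iff it is $d$-regular
for some $d$ \cite[Sections~3 and~5]{KVV}.
\item For skew fields $K\subseteq L$ there are a skew field $L'$ and embeddings
$\iota_1,\iota_2\colon L\to L'$ such that $\iota_1(y)=\iota_2(y)$ iff $y\in K$
\textup(the field coproduct, \cite[Section~5.3]{Cohn95}\textup).
\item For a commutative field $k\supseteq\Q$ and a finite set $U$, the ring
$\ser kU$ embeds into a skew field with a $\mathbb Z$-valued valuation that
extends the order of series \textup(Malcev--Neumann series,
\cite[Section~2.4]{Cohn95}\textup).
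\item Given a Greibach system and $d$, it is decidable whether a polynomial in
the entries of the matrices $Z_a$ and $\sem x(Z)$ is zero in $\Q[[Z]]$. This is
the zero test for algebraic series in commuting variables
\cite[Theorem~IV.5.1]{SS}, \cite{BCNSW}.
\end{enumerate}
\end{thm}

In item~(4) the free group on $U$ is ordered first by degree and then by any
two-sided order. In item~(5) the entries in question solve the proper system
obtained from $x=o(x)+\sum_aZ_a\,\partial_ax$.

\begin{nota}\label{not:D}
Let $C$ be closed. We denote by $D$ the skew subfield of $\K$ generated by $C$.
Every matrix over $D$ has the form $\alpha A^{-1}\beta$, where
$\alpha,A,\beta$ are matrices over $C$ and $A$ is invertible over $\K$
\cite[Section~7.1]{Cohn06}. Let $C_d$ consist of the elements
$\alpha A^{-1}\beta$ for which $A$ is $d$-regular. This is a subring of $D$
containing $C$, because sums and products are represented by block diagonal and
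block triangular matrices. Applying Theorem~\ref{thm:known}(2) to a block
diagonal matrix shows that \emph{every finite subset of $D$ lies in some
$C_d$}.
\end{nota}

\section{Finite Witnesses for Zeroness}\label{sec:crit}

In this section we give a sufficient condition for an identity between
algebraic series to have a finite proof. No restriction is placed on the
grammar.

\begin{asm}
Throughout this section $C$ is a decidable closed subalgebra of $\F$.
\end{asm}

For a finite set $X$ let $\pol CX$ be the coproduct of the $\Q$-algebras $C$
and $\pol\Q X$. A \emph{system over $C$} is given by $o(x)\in\Q$ and
$\partial_ax\in\pol CX$ for $x\in X$. As before, $o$ and $\partial_a$ extend to
$\pol CX$, and there is a unique homomorphism $\sem-\colon\pol CX\to\F$ that is
the identity on $C$ and commutes with them. For each $h$ we can compute a
Greibach system for $\sem h$.

\begin{defi}\label{def:eval}
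An \emph{evaluation of level $d$} is a $\Q$-algebra homomorphism
$\varphi\colon\pol CX\to\Mat_d(\Ov)$, where $\Ov$ is the valuation ring of a
valued skew field, such that
\begin{enumerate}
\item $\varphi(x)=o(x)+\sum_a\varphi(a)\varphi(\partial_ax)$ for all $x\in X$,
and
\item $\varphi(A)$ is invertible over $\Ov$ for every $d$-regular matrix $A$
over $C$.
\end{enumerate}
An element $g\in\pol CX$ is \emph{stable} if there is a $d$ such that, for
every evaluation $\varphi$ of level $d$, the set
$\{\nu(\varphi(\partial_wg))\mid w\in\Sigma^*\}$ has a least element, possibly
$\infty$.
\end{defi}

\begin{exa}\label{ex:standard}
Let $U=(U_a)_{a\in\Sigma}$ be $d\times d$ matrices whose entries are distinct
noncommuting indeterminates that commute with the entries of $Z$. Every
$f\in\F$ has a value $f(Z+U)$ with entries in $\ser{\Q[[Z]]}U$. Let $k$ be the
field of fractions of $\Q[[Z]]$, and let $\Sk$ be a valued skew field containing
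$\ser kU$ as in Theorem~\ref{thm:known}(4). Thus $\nu$ measures the order in
$U$. Then $h\mapsto\sem h(Z+U)$ is an evaluation of level $d$, which we call
\emph{standard}. Condition~(2) holds because $A(Z)$ is the constant term of
$A(Z+U)$ with respect to $U$.

Moreover, $f(Z+U)=0$ implies $f=0$. To see this, set $Z$ and all entries of
the $U_a$ except the upper left ones to zero.
\end{exa}

\begin{lem}\label{lem:extend}
For every evaluation $\varphi$ of level $d$, the restriction of $\varphi$ to
$C$ extends to a homomorphism $C_d\to\Mat_d(\Ov)$.
\end{lem}

\begin{proof}
Put $\varphi(\alpha A^{-1}\beta)=\varphi(\alpha)\varphi(A)^{-1}\varphi(\beta)$.
This respects the block formulas for sums and products. So it suffices to show
that the right-hand side vanishes if $\alpha A^{-1}\beta=0$. Let $A$ have size
$n$. Then $\left(\begin{smallmatrix}A&\beta\\\alpha&0\end{smallmatrix}\right)$
has rank $n$ over $\K$. By Theorem~\ref{thm:known}(1) and
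Lemma~\ref{lem:inertia}, it has inner rank $n$ over $C$. Hence its image under
$\varphi$ has rank at most $nd$ over $\Sk$. The block $\varphi(A)$ already has
rank $nd$, so its Schur complement is zero.
\end{proof}

The next lemma concerns the standard evaluation.

\begin{lem}\label{lem:descent}
Given a Greibach system, a polynomial $h$ and a level $d$, one can compute a
number $b$ such that $f=\sem h$ satisfies
\[
  \nu\bigl(f(Z+U)-f(Z)\bigr)\ \ge\
  1+\min_{|w|\le b}\nu\bigl((\partial_wf)(Z+U)\bigr).
\]
\end{lem}

\begin{proof}
Let $Z'$ be a second tuple of generic matrices whose entries commute with
everything. Define $\Phi\colon\F\to\Mat_d(\Ov[[Z']])$ on words by
\[
  \Phi(a_1\cdots a_n)=\sum_{i=1}^n
  Z'_{a_1}\cdots Z'_{a_{i-1}}\,U_{a_i}\,
  (Z_{a_{i+1}}+U_{a_{i+1}})\cdots(Z_{a_n}+U_{a_n}),
\]
and extend it to series by linearity and continuity. Then
\begin{equation}\label{eq:der}
  \Phi(f_1f_2)=\Phi(f_1)\,f_2(Z+U)+f_1(Z')\,\Phi(f_2).
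\end{equation}
Substituting $Z$ for $Z'$ in $\Phi(f)$ gives $f(Z+U)-f(Z)$. The coefficients of
$\Phi(f)$ of degree $i$ in $Z'$ are $\Q$-linear combinations of entries of the
matrices $U_a\cdot(\partial_wf)(Z+U)$ with $|w|=i+1$. For
$\eta\in\Ov[[Z']]$ let $v(\eta)$ be the least valuation of a coefficient. It
therefore suffices to compute $b$ such that, for each entry $\eta$ of
$\Phi(f)$, the value $v(\eta)$ is attained in a degree less than $b$.

Let $\mathcal A_j\subseteq\Q[[Z']]$ be the $\Q$-span of the products of at most
$j$ entries of the matrices $Z'_a$ and $\sem x(Z')$, $x\in X$. Let $\zeta$ be
the row formed by all $m=|X|d^2$ entries of the matrices $\Phi(\sem x)$. Apply
\eqref{eq:der} to $\sem x=o(x)+\sum_aa\sem{\partial_ax}$ and to $h$. Since the
entries of the left factors $f_1(Z')$ are central, we obtain
\[
  \zeta J=\beta
  \qquad\text{and}\qquad
  \eta=\zeta\alpha .
\]
Here $\beta$ is a row over $\Sk$. The $m\times m$ matrix $J$ and the column
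$\alpha$ have entries in $\Sk\mathcal A_e\cong\Sk\otimes_\Q\mathcal A_e$ for a
computable $e$. At $Z'=0$ the matrix $J$ is the identity, so it is invertible
over $\Sk[[Z']]$.

By Theorem~\ref{thm:known}(5) we can compute $\dim\mathcal A_j$. This
dimension is bounded by a polynomial in $j$, so we can find $j$ with
$(m+1)\dim\mathcal A_j>m\dim\mathcal A_{j+e}$. We can also compute $b$ such
that every non-zero element of $\mathcal A_j$ has a non-zero coefficient of
degree less than $b$: increase $b$ until all combinations of the spanning
products that vanish below degree $b$ pass the zero test.

The equation $Jq=\alpha p$, for an element $p$ and a column $q$ over
$\Sk\mathcal A_j$, is a right linear system over $\Sk$ with more unknowns than
equations. Take a non-zero solution. Then $p\ne0$, since $J$ is invertible.
After multiplying the solution on the right by an element of $\Sk$ we have
$v(p)=0$. Now
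\[
  \eta p=\zeta Jq=\beta q\in\Sk\mathcal A_j .
\]
By the choice of $b$, every coefficient of $\eta p$ is a $\Q$-linear
combination of its coefficients of degree less than $b$. So $v(\eta p)$ is
attained in such a degree. Since $v(p)=0$, some coefficient of $\eta$ of degree
less than $b$ has valuation at most $v(\eta p)$. Finally, $v(\eta p)=v(\eta)$,
because power series over the residue skew field have no zero divisors.
\end{proof}

\begin{thm}\label{thm:crit}
There is a procedure which takes a system over $C$ and $g\in\pol CX$, halts
only if $\sem g=0$, and does halt if $\sem g=0$ and $g$ is stable.
\end{thm}

\begin{proof}
For each $d$ consider the first-order language of valued skew fields, with
constants for the $d^2$ entries of $\varphi(h)$ for every expression $h$ for an
element of $\pol CX$. Let $\mathcal T_d$ consist of the following axioms:
\begin{enumerate}
\item[(a)] the structure is a valued skew field, and $\varphi$ is an evaluation
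of level $d$;
\item[(b)] for each $h$ with $\sem h(Z)=0$, and with $b$ computed for $\sem h$
and $d$ by Lemma~\ref{lem:descent},
\[
  \varphi(h)=0
  \quad\text{or}\quad
  \nu(\varphi(h))>\min_{|w|\le b}\nu(\varphi(\partial_wh)).
\]
\end{enumerate}
These axioms are recursively enumerable, uniformly in $d$, because $C$ is
decidable and by Theorem~\ref{thm:known}(5). The procedure searches for $d$ and
a proof of $\varphi(g)=0$ from $\mathcal T_d$.

By Lemma~\ref{lem:descent}, the standard evaluation is a model of
$\mathcal T_d$. So if a proof is found, then $\sem g(Z+U)=0$, and therefore
$\sem g=0$.

Conversely, let $\sem g=0$ and let $d$ witness that $g$ is stable. In a given
model of $\mathcal T_d$, choose $h$ among the $\partial_wg$ such that
$\nu(\varphi(h))$ is least. Since $\sem h=0$, axiom~(b) applies to $h$. Its
second alternative contradicts the choice of $h$. Thus $\varphi(h)=0$, the least
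value is $\infty$, and $\varphi(g)=0$. By G\"odel's completeness theorem,
$\varphi(g)=0$ is provable from $\mathcal T_d$.
\end{proof}

\section{Recognizable Series over Skew Fields}\label{sec:rec}

To prove stability we shall collect the derivatives of an element in a
generating series. For this we use a copy $T=\{t_a\mid a\in\Sigma\}$ of the
alphabet, whose letters commute with all coefficients, and we put
$t_w=t_{a_1}\cdots t_{a_n}$ for $w=a_1\cdots a_n$.

Over a ring $K$, a series $s=\sum_ws(w)t_w$ is \emph{recognizable} if
$s(a_1\cdots a_n)=\alpha A_{a_1}\cdots A_{a_n}\beta$ for a row $\alpha$, square
matrices $A_a$ and a column $\beta$ over $K$. We abbreviate this as
$s(w)=\alpha A_w\beta$. These series form a subring $\Rec(K)$ of $\ser KT$.
Over a skew field $K$, a series is recognizable iff it lies in a
finite-dimensional right $K$-subspace that is closed under right derivatives.
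The ring $\Rec(\Q)$ is the closed subalgebra of rational series in $\ser\Q T$.
We call a column $\lambda=(\lambda_1,\dots,\lambda_m)$ over $\ser\Q T$
\emph{independent} if its entries are left linearly independent over
$\Rec(\Q)$.

\begin{prop}\label{prop:separate}
Let $K\subseteq L$ be skew fields of characteristic $0$, and let
$\rho_1,\dots,\rho_N\in L$ be a basis of a left $K$-subspace $W$. Let $\lambda$
be independent and $s_1,\dots,s_m\in\Rec(L)$. If all coefficients of
$\sum_js_j\lambda_j$ lie in $W$, then $s_j=\sum_iR_{ji}\rho_i$ with
$R_{ji}\in\Rec(K)$.
\end{prop}

\begin{proof}
(1) First let $N=0$. We have to show that $s\lambda=0$ implies $s=0$, where
$s=(s_1,\dots,s_m)$. Write $s(w)=\alpha A_w\beta$, with $\beta$ an $n\times m$
matrix and $n$ minimal. Then the rows $\alpha A_v$ span $L^{1\times n}$. Put
$\mathbf A=\sum_aA_at_a$ and $\xi=(1-\mathbf A)^{-1}\beta\lambda$, so that
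\begin{equation}\label{eq:state}
  (1-\mathbf A)\xi=\beta\lambda,\qquad\alpha\xi=0 .
\end{equation}
The first equation gives $\xi(aw)=A_a\xi(w)+\beta\lambda(aw)$. Hence
$\xi(vw)-A_v\xi(w)$ is a $\Q$-linear combination of the columns of the matrices
$A_u\beta$, where $u$ ranges over the prefixes of $v$. Multiplying by $\alpha$,
we see that $\alpha A_v\xi(w)$ lies in a finite-dimensional $\Q$-subspace of
$L$ that depends only on $v$. Taking $n$ words $v$ for which the $\alpha A_v$
form a basis, we conclude that all $\xi(w)$ lie in one finite-dimensional
$\Q$-space. Thus $\xi=e\psi$ for a matrix $e$ over $L$ and a column $\psi$ over
$\ser\Q T$.

By Lemma~\ref{lem:free} we can write $\lambda=G\theta$ and $\psi=\Psi\theta$,
with $\theta$ independent and $G,\Psi$ over $\Rec(\Q)$. Then~\eqref{eq:state}
consists of linear relations for $\theta$ with coefficients in
$L\otimes_\Q\Rec(\Q)$. Expanding them in a $\Q$-basis of $L$ and using
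independence, we get $(1-\mathbf A)e\Psi=\beta G$ and $\alpha e\Psi=0$. Hence
$sG=\alpha(1-\mathbf A)^{-1}\beta G=0$.

Suppose that $s\ne0$. Applying a suitable $\Q$-linear map $L\to\Q$ to the
coefficients gives a row $s'\ne0$ over $\ser\Q T$ with $s'G=0$. By the mirror
image of Lemma~\ref{lem:free}, $s'=\theta'G'$, where $G'\ne0$ is over
$\Rec(\Q)$ and the entries of the row $\theta'$ are right linearly independent
over $\Rec(\Q)$. Then $G'G=0$, so $G'\lambda=0$. This contradicts the
independence of $\lambda$.

(2) Next we show by induction on $N$, for all $L$ at once, that the
coefficients of each $s_j$ lie in $W$. Let $N>0$. Multiplying on the right by
$\rho_N^{-1}$, we may assume that $1\in W$. Take $\iota_1,\iota_2\colon L\to L'$
as in Theorem~\ref{thm:known}(3), and identify $K$ with its image. The map
$\delta=\iota_1-\iota_2$ is left $K$-linear with kernel $K$, so $\delta(W)$ has
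dimension $N-1$. The series $\delta(s_j)$ lie in $\Rec(L')$, and
$\sum_j\delta(s_j)\lambda_j=\delta(\sum_js_j\lambda_j)$ has its coefficients in
$\delta(W)$. By induction, so has each $\delta(s_j)$. Therefore the
coefficients of $s_j$ lie in $W+K=W$.

(3) We now have $s_j=\sum_iR_{ji}\rho_i$ with $R_{ji}\in\ser KT$. The natural
map $\ser KT\otimes_KL\to\ser LT$ is injective. The iterated right derivatives
of $s_j$ lie in its image and span a finite-dimensional right $L$-space. So they
lie in $V\otimes_KL$ for a finite-dimensional right $K$-subspace $V$ of
$\ser KT$. Since the $\rho_i$ are left independent over $K$, all iterated right
derivatives of the $R_{ji}$ lie in $V$. Hence the $R_{ji}$ are recognizable.
\end{proof}

For the rest of this section $\Ov$ is the valuation ring of a valued skew field
$\Sk$.

\begin{lem}\label{lem:lattice}
Let $\alpha\in\Ov^{1\times n}$ and $A_a\in\Mat_n(\Ov)$. The left $\Ov$-module
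generated by the rows $\alpha A_w$ has a finite basis consisting of such rows.
\end{lem}

\begin{proof}
We may assume that $\alpha\ne0$. We construct bases $e_1,\dots,e_n$ of
$\Sk^{1\times n}$ such that $\bigoplus_i\Ov e_i$ is invariant under all $A_a$,
$e_1=\alpha$, and $e_1,\dots,e_r$ are of the form $\alpha A_w$. For $r=1$, let
$\epsilon$ be an entry of $\alpha$ of least valuation. Extend
$\epsilon^{-1}\alpha$ to a basis of $\Ov^{1\times n}$, and multiply this basis
on the left by $\epsilon$.

If $\bigoplus_{i\le r}\Ov e_i$ is invariant, we are done. Otherwise, consider
the coefficients of the $e_j$ with $j>r$ in the vectors $e_iA_a$ with $i\le r$.
Let $\epsilon\ne0$ be one of least valuation, and replace $e_j$ by
$\epsilon e_j$ for all $j>r$. The new module is still invariant, by the choice
of $\epsilon$ and because $\epsilon\Ov\epsilon^{-1}=\Ov$. Now some $e_iA_a$ with
$i\le r$ has a unit as its coefficient at some $e_j$ with $j>r$. Exchanging the
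two vectors leaves the module unchanged and, after renumbering, increases $r$.
\end{proof}

\begin{cor}\label{cor:min}
Let $\lambda$ be independent and $s_1,\dots,s_m\in\Rec(\Ov)$. Then the
valuations of the coefficients of $\sum_js_j\lambda_j$ have a least element.
\end{cor}

\begin{proof}
Assume that $s=(s_1,\dots,s_m)$ is not zero, and write $s(w)=\alpha A_w\beta$
over $\Ov$. Passing to the basis of Lemma~\ref{lem:lattice}, we may assume that
every row of $\beta$ is a coefficient $s(w)$. Let $\epsilon$ be an entry of
$\beta$ of least valuation. Then $s\epsilon^{-1}$ is recognizable over $\Ov$,
and its reduction $\bar s$ to the residue skew field is not zero. By
Proposition~\ref{prop:separate} with $N=0$ we have $\bar s\lambda\ne0$. So the
least valuation of a coefficient of $s\lambda$ is $\nu(\epsilon)$.
\end{proof}

\section{Stratified Grammars and Decidability of Equivalence}\label{sec:main}

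A \emph{weighted grammar} has finitely many nonterminals and finitely many
productions $A\to\gamma$. Each production has a weight in $\Q$, and $\gamma$ is
a non-empty word of letters and nonterminals. We read the grammar as the system
of equations that equates each nonterminal with the weighted sum of its
right-hand sides.

\begin{defi}\label{def:strat}
A weighted grammar is \emph{stratified} if its nonterminals are partitioned
into a sequence of blocks, each having one of the types below. Here $A$ and $B$
belong to the block in question, $u\in\Sigma^*$, and $\gamma$ is a word of
letters and of nonterminals from earlier blocks.
\begin{enumerate}
\item[(L)] Each production has the form $A\to\gamma$, or $A\to uB\gamma$ with
$u\gamma$ non-empty.
\item[(R)] Each production has the form $A\to\gamma$, or $A\to\gamma Bu$ with
$\gamma u$ non-empty.
\item[(C)] The block is a square matrix $Y$ of nonterminals, and its equations
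are $Y=\sum_{i=0}^mA_iY^i$. The entries of the $A_i$ are linear combinations of
non-empty words $\gamma$.
\item[(C$'$)] As in (C), but with $Y=\sum_{i=0}^mY^iA_i$.
\end{enumerate}
\end{defi}

The equations of a stratified grammar have a unique solution in series without
constant term. The coefficient of a word is the total weight of its derivation
trees, of which there are finitely many. The \emph{behaviour} of the grammar is
the series of its start symbol.

\begin{exa}\label{ex:strat}\leavevmode
\begin{enumerate}
\item The ultralinear grammars of Ginsburg and Spanier~\cite{GS}, which
generate the languages of finite-turn pushdown automata, have only productions
$A\to uBv$ with $u,v\in\Sigma^*$ and $A\to\gamma$. Without empty and chain
productions, they are stratified.
\item The behaviours of stratified grammars are closed under sums, products and
Kleene plus. For the latter add the block $S\to AS\mid A$, which has type (R).
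\item Let $A_0,A_1,A_2$ record the decrementing, neutral and incrementing
transitions of a weighted real-time one-counter automaton. The runs that end as
soon as the counter has dropped by one are summed by the solution of
$Y=A_0+A_1Y+A_2Y^2$. Let $B_0,B_1$ record the neutral and incrementing
transitions at counter value zero. Then the runs from zero to zero are summed by
$(1-B_0-B_1Y)^{-1}$. In these equations the letters may be replaced by
behaviours of stratified grammars. So the class contains all series obtained
from such automata by iterated substitution.
\item A recursion $S\to\gamma S\gamma'\mid\gamma''$ with nonterminals on both
sides can be expressed with a counter. Indeed, $S=\gamma''+\gamma Y_{12}$, where
\[
  Y=\begin{pmatrix}0&\gamma''\gamma'\\0&\gamma'\end{pmatrix}
   +\begin{pmatrix}\gamma&0\\0&0\end{pmatrix}Y^2 .
\]
\item The types may be mixed freely, as in the following grammar, where each
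nonterminal forms a block:
\begin{gather*}
  A\to aAA\mid b,\qquad B\to aBa\mid bBb\mid a,\qquad
  E\to aEAB\mid bEB\mid BA,\\
  H\to EH\mid E,\qquad S\to HSS\mid A .
\end{gather*}
\end{enumerate}
\end{exa}

We can now state the main result.

\begin{thm}\label{thm:main}
It is decidable whether two stratified grammars have the same behaviour.
\end{thm}

We postpone the proof to Section~\ref{sec:proof} and first record two
consequences.

\begin{cor}
Language equivalence is decidable for unambiguous context-free grammars that,
with all weights equal to $1$, are stratified.
\end{cor}

\begin{proof}
The behaviour of such a grammar is the characteristic series of its language.
\end{proof}

\begin{cor}
It is decidable whether two stratified probabilistic grammars with rational
probabilities give every word the same probability.
\end{cor}

\begin{proof}
Take the probabilities of the productions as weights.
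\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $C$ is a decidable closed subalgebra, and $D$ and $C_d$
are as in Notation~\ref{not:D}. We treat the two equations
in~\eqref{eq:steps} in turn. In each case $C'$ denotes the least subalgebra of
$\F$ that contains $C$ and the entries of the solution and is closed under
inverses of series with non-zero constant term. We begin with a normal form for
the elements of $C'$.

\begin{defi}
Let $M\subseteq\F$ be a $\Q$-subspace that contains $C$ and is closed under left
derivatives. An \emph{$M$-automaton} is a column $\sigma$ over $\F$ such that
$\partial_a\sigma=M_a\sigma$ for square matrices $M_a$ with entries in $M$.
\end{defi}

An $M$-automaton is determined by $o(\sigma)$ and the $M_a$, and these data can
be chosen arbitrarily. We write $M\sigma$ for the space of all sums
$\sum_im_i\sigma_i$ with $m_i\in M$. By the product rule, $M\sigma$ is closed
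under left derivatives.

\begin{lem}\label{lem:aut}
The entries of $M$-automata form a subalgebra that contains $M$ and is closed
under inverses of series with non-zero constant term. The corresponding
constructions are effective.
\end{lem}

\begin{proof}
For $g\in M$ take the column with entries $g$ and $1$. Let $\sigma$ and $\tau$
be $M$-automata. For a linear combination of their entries, adjoin it to
$\sigma$ and $\tau$. For products take all $\sigma_i\tau_j$ and all $\tau_j$.
For the inverse of $g=\sigma_1$ take $g^{-1}$ and all $\sigma_ig^{-1}$. In each
case the rules for derivatives give the required matrices.
\end{proof}

\subsection{Counters}

\begin{prop}\label{prop:counter}
Let $A_0,\dots,A_m\in\Mat_n(C)$ have constant term zero, and let $Y$ be the
solution of $Y=\sum_iA_iY^i$ with $o(Y)=0$. Then $C'$ is closed and decidable.
\end{prop}

\begin{proof}
We may assume that $m\ge1$. The algebra $C'$ is closed and effective, since
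\[
  \partial_aY=\sum_i(\partial_aA_i)Y^i,
  \qquad
  \partial'_aY=\Bigl(1-\sum_{i\ge1}A_iY^{i-1}\Bigr)^{-1}\partial'_aA_0 .
\]
Let $M$ be the left $C$-span of the entries of all powers $Y^l$, $l\ge0$. It is
closed under left derivatives. By Lemma~\ref{lem:aut}, a given element of $C'$
is an entry $g$ of an $M$-automaton $\sigma$. We now regard the entries of $Y$
and $\sigma$ as the variables of a system over $C$, with the derivatives just
described. Every $\partial_wg$ is then, in $\pol CX$, a left $C$-linear
combination of products $(Y^l)_{pq}\,\sigma_j$. We show that $g$ is stable.
Since non-zeroness is semi-decidable, Theorem~\ref{thm:crit} then finishes the
proof.

Let $z$ be a central indeterminate and
$\Pi=zI-\sum_iA_iz^i\in\Mat_n(D[z])$. The matrix $\Pi(1)$ is invertible.
Therefore $\kappa\Pi\ne0$ for every non-zero row $\kappa$ over $D[z]$: otherwise
divide $\kappa$ by the largest possible power of $z-1$ and put $z=1$. Counting
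the dimensions of the spaces of rows of bounded degree shows that the left
$D$-space $D[z]^{1\times n}/D[z]^{1\times n}\Pi$ has dimension at most $nm$.
Let the rows of a matrix $B$ over $D[z]$ represent a basis. Then
\begin{equation}\label{eq:companion}
  I=GB+P_0\Pi,\qquad zB=FB+P_1\Pi
\end{equation}
for matrices $G,F$ over $D$ and $P_0,P_1$ over $D[z]$.

Suppose that $C_d$ contains all coefficients of $B,G,F,P_0,P_1$. Let $\varphi$
be an evaluation of level $d$, extended by Lemma~\ref{lem:extend}. For a matrix
polynomial $P=\sum_lP^{(l)}z^l$ over $C_d$ with $n$ columns put
$\widehat P=\sum_l\varphi(P^{(l)})\varphi(Y)^l$. By
Definition~\ref{def:eval}(1) we have $\widehat\Pi=0$, and hence
$\widehat{P\Pi}=\sum_l\varphi(P^{(l)})\,\widehat\Pi\,\varphi(Y)^l=0$.
So~\eqref{eq:companion} yields
\[
  \varphi(Y)^l=\varphi(GF^l)\,\widehat B\qquad(l\ge0).
\]
Let $\tau$ be the column of all products $\widehat B_{iq}\,\varphi(\sigma_j)$.
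It follows that
\[
  \varphi(\partial_wg)=\varphi(\kappa_w)\,\tau ,
\]
where $\kappa_w$ is a row over the ring generated by $C$ and the entries of $G$
and $F$. The rows $\kappa_w$ do not depend on $d$ or $\varphi$.

Choose $w_1,\dots,w_r$ such that the $\kappa_{w_i}$ form a basis of the left
$D$-span of all $\kappa_w$. The matrix $K$ with these rows has a right inverse
$K'$ over $D$, and $\kappa_w=(\kappa_wK')K$ for all $w$. Now fix $d$ such that
$C_d$ contains the entries of $K'$ as well as the coefficients listed above.
Then every $\kappa_wK'$ is a row over $C_d$. So for every evaluation of
level~$d$, each $\varphi(\partial_wg)$ is a left $\Mat_d(\Ov)$-linear
combination of the $\varphi(\partial_{w_i}g)$. The least valuation is thus
attained at one of the $w_i$, or all values are $\infty$ if $r=0$.
\end{proof}

\subsection{One-Sided Recursion}

Let $c_a\in C^{1\times n}$ and $Q_a\in\Mat_n(C)$ for $a\in\Sigma$, and let $x$
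be the row over $\F$ that solves
\[
  x=\sum_aa\,(c_a+xQ_a).
\]
Thus $o(x)=0$ and $\partial_ax=c_a+xQ_a$. Put $M=C+xC^{n\times1}$. This is a
right $C$-module that is closed under left derivatives. Call an $M$-automaton
\emph{reduced} if its entries are left linearly independent over $D$.

\begin{lem}\label{lem:reduce}
For every $M$-automaton $\rho$ there are a reduced $M$-automaton $\sigma$ and a
matrix $E$ over $C$ with $\rho=E\sigma$.
\end{lem}

\begin{proof}
Among the $M$-automata $\sigma$ whose left $C$-span contains the entries of
$\rho$, choose one with the least number $N$ of entries. Suppose that
$\kappa\sigma=0$ for a non-zero row $\kappa$ over $D$. Write
$\kappa=\alpha A^{-1}B$ with $\alpha,A,B$ over $C$ and $A$ of size $r$. The
matrix
\[
  \begin{pmatrix}A&B\sigma\\\alpha&0\end{pmatrix}
\]
has rank $r$ over $\K$. So has the submatrix formed by its first $r$ columns,
whose entries lie in $C$. By Lemma~\ref{lem:inertia}, the matrix equals
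$P\cdot(P'\ \ q)$. Here $P$ and $P'$ are over $C$, and $q$ is a column with $r$
entries, all of them in $M\sigma$. With
$B_0=\left(\begin{smallmatrix}B\\0\end{smallmatrix}\right)$ we have
$B_0\sigma-Pq=0$. The matrix $(B_0\ \ {-P})$ has rank $r+1$ over $D$. Indeed, its
column space contains that of
$(B_0\ \ PP')=\left(\begin{smallmatrix}B&A\\0&\alpha\end{smallmatrix}\right)$,
which has rank $r+1$ because $\kappa\ne0$.

By Lemma~\ref{lem:free}, the $N+r$ entries of $\sigma$ and $q$ have a subfamily
$\sigma'$ that is left independent over $C$ and satisfies
$\left(\begin{smallmatrix}\sigma\\q\end{smallmatrix}\right)=G\sigma'$ for a
matrix $G$ over $C$. Let $\sigma'$ have $N'$ entries. Then $G$ contains an
identity matrix of size $N'$, and $(B_0\ \ {-P})G=0$. Hence
$N'\le(N+r)-(r+1)<N$. But the derivatives of $\sigma'$ lie in $M\sigma$, and
$M\sigma\subseteq M\sigma'$ since $M$ is a right $C$-module. So $\sigma'$ is an
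$M$-automaton whose left $C$-span contains the entries of $\rho$. This
contradicts the choice of $\sigma$.
\end{proof}

For an $M$-automaton $\sigma$ with $N$ entries, write
$\partial_a\sigma_i=(B_{a,i}+xH_{a,i})\sigma$ with $B_{a,i}\in C^{1\times N}$
and $H_{a,i}\in C^{n\times N}$. These equations, together with
$\partial_ax=c_a+xQ_a$, form a system over $C$. We use the names $x$ and
$\sigma$ both for its variables and for their values.

\begin{lem}\label{lem:stable}
Let $\sigma$ be reduced, $B\in C^{1\times N}$, $H\in C^{n\times N}$, and
$g=(B+xH)\sigma\in\pol CX$. If $\sem g=0$, then $g$ is stable.
\end{lem}

\begin{proof}
By the product rule, $\partial_wg=(B_w+xH_w)\sigma$ in $\pol CX$, where $B_w$
and $H_w$ are matrices over $C$, $H_\varepsilon=H$, and
\[
  H_{aw}=Q_aH_w+\sum_{i=1}^No\bigl((B_w)_i\bigr)\,H_{a,i}.
\]
Put $\mathbf B=\sum_wB_wt_w$, $\mathbf H=\sum_wH_wt_w$ and
$\beta_i=\sum_wo((B_w)_i)\,t_w\in\ser\Q T$. Then
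\[
  \mathbf H=\Bigl(1-\sum_aQ_at_a\Bigr)^{-1}
  \Bigl(H+\sum_i\Bigl(\sum_aH_{a,i}t_a\Bigr)\beta_i\Bigr).
\]
By Lemma~\ref{lem:free}, the series $1,\beta_1,\dots,\beta_N$ are left
$\Rec(\Q)$-linear combinations of the entries of an independent column
$\lambda$. Therefore
\begin{equation}\label{eq:H}
  \mathbf H=\sum_j\Theta_j\lambda_j
  \qquad\text{with matrices $\Theta_j$ over $\Rec(C)$.}
\end{equation}

Now take values in $\F\subseteq\K$. All $\sem{\partial_wg}$ are zero, so
\[
  \sum_j(x\Theta_j\sigma)\lambda_j=-\mathbf B\sigma .
\]
The series $x\Theta_j\sigma$ lie in $\Rec(\K)$. The coefficients of the
right-hand side lie in the left $D$-space with basis
$\sigma_1,\dots,\sigma_N$. Proposition~\ref{prop:separate} yields rows $R_j$
over $\Rec(D)$ with $x\Theta_j\sigma=R_j\sigma$. Comparing coordinates in this
basis, we get
\begin{equation}\label{eq:B}
  \mathbf B=-\sum_jR_j\lambda_j .
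\end{equation}

Choose $d$ such that all $R_j$ are recognizable over $C_d$. This is possible
because their representations involve only finitely many elements of $D$. Then
\eqref{eq:H} and~\eqref{eq:B} are identities between series over $C_d$. Let
$\varphi$ be any evaluation of level $d$. By Lemma~\ref{lem:extend} we can apply
$\varphi$ to their coefficients, and we obtain
\[
  \sum_w\varphi(\partial_wg)\,t_w
  =\sum_j\bigl(\varphi(x)\varphi(\Theta_j)-\varphi(R_j)\bigr)
   \varphi(\sigma)\,\lambda_j .
\]
The factor in front of $\lambda_j$ is a $d\times d$ matrix over $\Rec(\Ov)$.
Corollary~\ref{cor:min}, applied to each of the $d^2$ entries, shows that the
values $\nu(\varphi(\partial_wg))$ have a least element.
\end{proof}

\begin{prop}\label{prop:linear}
The algebra $C'$ generated by $C$ and the entries of $x$ is closed and
decidable.
\end{prop}

\begin{proof}
The left derivatives of $x$ are given. The right derivative $y=\partial'_bx$
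satisfies
\[
  y=o(c_b)+\sum_aa\,(\partial'_bc_a+x\,\partial'_bQ_a)+\sum_aa\,y\,o(Q_a).
\]
After transposition, this is solved by inverting the matrix
$1-\sum_aa\,o(Q_a)^{\mathsf T}$. So $C'$ is closed and effective.

Let $f\in C'$ be given. By Lemma~\ref{lem:aut}, $f$ is the first entry of an
$M$-automaton $\rho$, with matrices $M_a$, say. Enumerate all $M$-automata
$\sigma$, with matrices $M'_a$, and all matrices $E$ over $C$ whose first row is
zero and which satisfy $o(\rho)=o(E)o(\sigma)$. For each such pair, run the
procedure of Theorem~\ref{thm:crit} on all entries of the columns
\begin{equation}\label{eq:sim}
  \bigl(\partial_aE+o(E)M'_a-M_aE\bigr)\sigma\qquad(a\in\Sigma),
\end{equation}
dovetailing the computations. Since $M$ is a right $C$-module, these entries
can be written in the form $(B+xH)\sigma$.

Suppose that all runs for one pair halt. Then the columns~\eqref{eq:sim} have
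value zero, i.e.\ $\partial_a(E\sigma)=M_aE\sigma$. As $E\sigma$ and $\rho$ have
the same constant term, they are equal. Hence $f=0$.

Conversely, let $f=0$ and take $\sigma$ and $E$ from Lemma~\ref{lem:reduce}.
The first row of $E$ is zero because $\sigma$ is reduced. The entries
of~\eqref{eq:sim} have value zero, so they are stable by
Lemma~\ref{lem:stable}. Thus all runs for this pair halt.

So zeroness is semi-decidable in $C'$. Since non-zeroness is semi-decidable too,
$C'$ is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The disjoint union of two stratified grammars is stratified. It therefore
suffices to construct, from a stratified grammar, a decidable closed subalgebra
together with terms for the series of all nonterminals. We start with the
rational series (Example~\ref{ex:rat}) and add one block at a time. Let $C$ be
the algebra constructed for the earlier blocks.

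For a block of type (C) we apply Proposition~\ref{prop:counter}.

For a block of type (L), let $x$ be the row of all series $vB$. Here $B$ belongs
to the block, and $v$ is empty or a suffix of one of the words $u$ in its
productions. The equations of the block, together with $(av)B=a\,(vB)$, take the
form
\[
  x=c+xP+\sum_aa\,xP_a ,
\]
where $c$, $P$ and the $P_a$ are over $C$, $o(c)=0$ and $o(P)=0$. Put
$Q_a=P_a(1-P)^{-1}$ and $c_a=\partial_a\bigl(c(1-P)^{-1}\bigr)$. Then
$x=\sum_aa\,(c_a+xQ_a)$, and Proposition~\ref{prop:linear} applies.

Reversal of words preserves closed, effective and decidable subalgebras. It
turns blocks of types (R) and (C$'$) into blocks of types (L) and (C), the
latter after transposing the matrices. This covers the remaining two cases.

All constructions are uniform in the grammar. In the final algebra we test
whether the difference of the series of the two start symbols is zero.
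\end{proof}

\section{Conclusions and Further Work}\label{sec:con}

We have shown that decidability of equality between algebraic series survives
the adjunction of a counter and of a one-sided linear recursion, with arbitrary
previously constructed series as coefficients. Hence multiplicity equivalence is
decidable for stratified grammars. The finite witnesses are first-order proofs
about valued skew fields. They play the part that chains of simulations play for
proper functors, although we do not claim that the functor for context-free
grammars is proper.

The general problem remains open, and so does the case of all grammars of finite
index. A first example that our proof does not cover is a block
$S\to A_1SB_1\mid A_2SB_2\mid a$, where the $A_i$ and $B_i$ are arbitrary
earlier nonterminals. For such a block the series $\Theta_j$ in~\eqref{eq:H}
need not be recognizable, so Section~\ref{sec:rec} no longer applies.
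Theorem~\ref{thm:crit}, however, holds for every grammar. Multiplicity
equivalence would therefore be decidable in full if every polynomial with value
zero were stable, and we do not know of one that is not.

Finally, our algorithm is a proof search, and we obtain no bound on its running
time. An explicit bound on the matrix size $d$ needed to separate two stratified
grammars would reduce their equivalence directly to the zero test for commuting
variables.

\end{document}
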